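# Plateau's problem beyond dual spaces: existence in $L^1$-preduals and a characterization of reflexivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Plateau's problem for integral currents with arbitrary, possibly non-compact, boundary in a class of spaces that contains all dual Banach spaces and Hadamard spaces, and also $c_0$, $C(K)$, all real $L^1$-preduals and the Urysohn space. We also show that the problem is not solvable in general Banach spaces. It fails for a polygonal Jordan curve in a hyperplane of $c_0$, and it is solvable for every equivalent norm exactly when the space is reflexive.

## 1. Introduction

Banach spaces are real and balls are closed. For a complete metric space $X$, let $\mathbf M_m(X)$ and $\mathbf I_m(X)$ denote the Ambrosio–Kirchheim $m$-currents of finite mass and the integral $m$-currents [AK]. As in [AK, W2], mass measures are concentrated on $\sigma$-compact sets. A $0$-current $S$ is called a cycle if $S(1)=0$. We study two properties of $X$.

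- $(P_m)$ Every cycle $S\in\mathbf I_m(X)$ bounds a current of least mass among all $T\in \mathbf I_{m+1}(X)$ with $\partial T=S$.
- $(F_m)$ For every $S\in\mathbf M_m(X)$, the functional $\mathbf M(T)+\mathbf M(\partial T-S)$ attains its minimum on $\mathbf I_{m+1}(X)$.

### Previous results

For compactly supported boundaries, Plateau's problem was solved in dual Banach spaces by Ambrosio–Kirchheim [AK] and Wenger [W1], and in Hadamard spaces by Lang (see [W1]). Compact boundaries in some non-dual spaces, such as $L^1$ and $C(K)$, are treated in [AK, §10]. Ambrosio and Schmidt [AS] allowed non-compact boundaries in separable duals.

The best result I know for arbitrary boundaries is Wenger's [W2]. He proves $(P_m)$ and $(F_m)$ in Banach spaces that are 1-complemented in a dual, in Hadamard spaces and in injective spaces. More generally, he obtains minimizers whenever competitors exist and $X$ is a 1-Lipschitz retract of an ultra-completion $X_\omega$. Guo and Wenger [GW] use the same hypothesis for discs.

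The case of general Banach spaces is recorded as open in the arXiv version of [W1]. I know of no earlier counterexample.

### New results

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Call a complete metric space $E$ *admissible* if it is a 1-Lipschitz retract of $E_\omega$ and there are constant-speed geodesics $c_{xy}:[0,1]\to E$ from $x$ to $y$ with
$$d(c_{xy}(t),c_{xy'}(t))\le t\,d(y,y').$$
Dual Banach spaces and Hadamard spaces are admissible [W2, §3].

Call balls $B(x_i,r_i)$ *compatible* if $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. A metric space is *finitely injective* if every finite compatible family of balls has a common point. Examples are the Urysohn space and all $L^1$-preduals, that is, Banach spaces whose dual is isometric to an $L^1$-space. These include $c_0$, all $C(K)$ and the Gurariĭ space.

The $\ell_p$-sum of pointed spaces $(X_i,o_i)$ consists of the sequences $(x_i)$ with $(d(x_i,o_i))_i\in\ell_p$, with metric $\|(d(x_i,y_i))_i\|_p$. The $c_0$-sum is defined in the same way.

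**Theorem A.** *Let $(X_i)$ be a finite or countable family of pointed metric spaces, each of which is*

1. *admissible, or*
2. *complete and finitely injective, or*
3. *the $c_0$-sum of a sequence of Hadamard spaces.*

*Let $1\le p<\infty$, or $1\le p\le\infty$ if the family is finite. Then every 1-Lipschitz retract of the $\ell_p$-sum of the $X_i$ satisfies $(P_m)$ and $(F_m)$ for all $m\ge0$.*

Theorem A contains Theorems 1.1 and 1.3 of [W2], and its proof builds on that paper. It also covers $c_0$, $C[0,1]$, $c_0(\ell_2)$, $\ell_p(c_0)$ for $p<\infty$, $L^1[0,1]\oplus_pC[0,1]$ and the Urysohn space.

None of these spaces satisfies Wenger's hypothesis. Indeed, suppose $X$ contains $c_0$ isometrically and is a 1-Lipschitz retract of an ultra-completion. For $\sigma\in\{\pm1\}^{\mathbb N}$, retract the point represented by $(\frac12\sum_{j\le k}\sigma_je_j)_k$. This gives $p_\sigma\in X$ with $d(p_\sigma,\sigma_je_j)\le\frac12$ for all $j$. Then $d(p_\sigma,p_\tau)\ge1$ for $\sigma\neq\tau$, so $X$ is not separable.

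The next theorem settles the problem for general Banach spaces.

**Theorem B.** *Fix $m\ge1$. For a Banach space $X$ the following are equivalent.*

1. *$X$ is reflexive.*
2. *$(P_m)$ holds for every equivalent norm on $X$.*
3. *$(F_m)$ holds for every equivalent norm on $X$.*

*Moreover, $(P_m)$ and $(F_m)$ fail for every $m\geq1$ in the hyperplane*
$$H=\Big\{x\in c_0:\ x_1+x_2+x_3=\sum_{k\ge1}2^{-k}x_{2k+2}\Big\}.$$
*In all the counterexamples, $S$ is an embedded polyhedral $m$-sphere, and it has no least-mass filling among normal currents either.*

Call $T\in\mathbf I_{m+1}(X)$ an *absolute minimizer* if it is a least-mass integral filling of $\partial T$ in every complete metric space containing $X$.

**Theorem C.** *In a complete finitely injective space, every integral cycle bounds an absolute minimizer. A Banach space $Z$ is an $L^1$-predual if and only if every polygonal Jordan curve in $\ell_\infty^2\oplus_\infty Z$ bounds an absolute minimizer in that space.*

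To prove Theorem A, we minimize in a larger space and move the minimizer back to $X$. A 1-Lipschitz retraction need not exist. However, the minimizer is compact away from $X$, and this allows a retraction that is *locally* 1-Lipschitz off $X$. For Theorem B and the converse in Theorem C, we encode the intersection of four balls in a Plateau problem.

## 2. Results used

We use the basic theory of [AK]: restriction, push-forward, boundary rectifiability, lower semicontinuity of mass, and the product and chain rules [AK, Theorem 3.5]. Currents on a closed subset are identified with ambient currents supported in it. We also use the following.

**(T1)** If $E$ is admissible and $k\ge1$, every cycle $R\in\mathbf I_k(E)$ bounds some $V\in\mathbf I_{k+1}(E)$ with $\mathbf M(V)\le D_k\mathbf M(R)^{1+1/k}$. The same holds in every Banach space [W1, Corollaries 1.3 and 1.4].

**(T2)** Admissible spaces satisfy $(P_m)$ and $(F_m)$ for all $m\ge 0$. This is [W2, Theorem 3.3]; fillings exist by (T1), or by geodesics if $m=0$.

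**(T3)** Let $R\in\mathbf I_k(E)$, $k\ge1$, and $w(r)=\|R\|(B(x,r))$. For almost every $r<d(x,\operatorname{spt}\partial R)$, the current $R\llcorner B(x,r)$ is integral and its boundary has mass at most $w'(r)$ [AK, Theorems 5.6 and 5.7].

**(T4)** If uniformly Lipschitz maps $f^N$ converge pointwise to $f$, then $f^N_\#R\to f_\#R$ weakly for every current $R$ of finite mass [W2, Lemma 2.3].

**(T5)** For a Banach space, the following are equivalent: it is an $L^1$-predual; it is finitely injective; any four compatible balls have a common point [L, Theorems 4.1 and 6.1].

**Lemma 1.** *For $1\le p\le\infty$, an $\ell_p$-sum $E$ of admissible spaces $E_i$ is admissible.*

*Proof.* The sum is complete, and geodesics can be chosen coordinatewise. Given 1-Lipschitz retractions $P_i:(E_i)_\omega\to E_i$, put $P[(x^k)_k]=(P_i[(x_i^k)_k])_i$. For every finite set $J$ of indices,
$$\big\|\big(d(P_i[(x^k_i)_k],P_i[(y^k_i)_k])\big)_{i\in J}\big\|_p\le\lim\nolimits_\omega d(x^k,y^k).$$
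Taking $y^k$ to be the base point shows that $P$ has values in $E$. The same inequality shows that $P$ is 1-Lipschitz, and $P$ fixes $E$. ∎

## 3. Minimizers are compact away from the prescribed boundary

A set $Y$ is *compact modulo* $A$ if $\{y\in Y:d(y,A)\ge\varepsilon\}$ is compact for every $\varepsilon>0$. We put $d(y,\emptyset)=\infty$.

**Lemma 2.** *Let $E$ be admissible, and let $T$ be a minimizer in $(P_m)$ or $(F_m)$ with datum $S$. Then $\operatorname{spt}T$ is compact modulo $\operatorname{spt}S$.*

*Proof.* We start with a version of the usual lower density bound (compare [AK, Theorem 10.6]).

*Claim.* Let $R\in\mathbf I_k(E)$, $k\ge1$, $A\supset\operatorname{spt}\partial R$ and $w_0>0$. Suppose that
$$\mathbf M(Q)\ge\tfrac12\|R\|(B)\tag{1}$$
whenever $B=B(x,r)$ with $r<d(x,A)$ and $\|R\|(B)\le w_0$, and $Q\in\mathbf I_k(E)$ satisfies $\partial Q=\partial(R\llcorner B)$. Then $\operatorname{spt}R$ is compact modulo $A$.

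To prove this, let $x\in\operatorname{spt}R$ and $w(r)=\|R\|(B(x,r))>0$. For almost every $r<d(x,A)$ with $w(r)\le w_0$ we have
$$w'(r)\ge c\,w(r)^{(k-1)/k},$$
where $c>0$ is independent of $x$. For $k\ge2$ this follows from (1), (T1) and (T3). For $k=1$, the integral $0$-current $\partial(R\llcorner B)$ is non-zero by (1), so $w'(r)\ge1$.

Since $w^{1/k}$ is monotone, integration gives $w(r)\ge\min\{w_0,(cr/k)^k\}$ for $r<d(x,A)$. As $R$ has finite mass, the closed set $\{x\in\operatorname{spt}R:d(x,A)\ge\varepsilon\}$ is totally bounded, hence compact. This proves the claim.

In both problems, $T$ is a least-mass filling of $P=\partial T$. By the claim, $\operatorname{spt}T$ is compact modulo $\operatorname{spt}P$. This settles $(P_m)$.

For $(F_m)$, we show that $\operatorname{spt}P$ is compact modulo $A=\operatorname{spt}S$. If $m=0$, then $\operatorname{spt}P$ is finite. If $m\ge1$, choose $w_0>0$ with $D_m(2w_0)^{1/m}\le\frac14$. Suppose (1) fails for $R=P$ and some $B$ and $Q$, and put $w=\|P\|(B)\le w_0$. The integral cycle $P\llcorner B-Q$ has mass at most $2w$, so it bounds an integral current $V$ with $\mathbf M(V)\le w/2$. Since $B$ misses $\operatorname{spt}S$,
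$$\partial(T-V)-S=(P-S)\llcorner(E\setminus B)+Q.$$
Replacing $T$ by $T-V$ therefore changes the functional by at most $w/2-w+\mathbf M(Q)<0$, a contradiction. So the claim applies to $P$.

Finally, let $0<\eta<\varepsilon/2$. A point $y\in\operatorname{spt}T$ with $d(y,A)\ge\varepsilon$ either lies in the compact set $\{y\in\operatorname{spt}T:d(y,\operatorname{spt}P)\ge\eta\}$, or is within $\eta$ of the compact set $\{x\in\operatorname{spt}P:d(x,A)\ge\varepsilon/2\}$. As $\eta$ is arbitrary, these points form a totally bounded closed set. ∎

## 4. Locally 1-Lipschitz retractions

Let $X$ be a non-empty closed subset of a complete space $E$. Call $X$ *tame in $E$* if every set $Y$ with $X\subset Y\subset E$ that is compact modulo $X$ admits a 13-Lipschitz retraction $Y\to X$ that is locally 1-Lipschitz on $Y\setminus X$.

For such $Y$, write
$$\delta(y)=d(y,X),\qquad Y_\varepsilon=\{y\in Y:\delta(y)\ge\varepsilon\},\qquad U=Y\setminus X.$$
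Then $U$ is separable and $\delta$ is bounded on $Y$.

**Proposition 3.** *A complete finitely injective space $X$ is tame in every complete space containing it.*

*Proof.* **Step 1: a new metric.** Each layer $\{y\in Y: 2^j\le\delta(y)\le2^{j+1}\}$, $j\in\mathbb Z$, is compact. It is therefore covered by finitely many of the open sets $\{y:d(y,x)<2\delta(y)\}$ with $x\in X$. Hence there is a map $a:Y\to X$ such that $d(y,a(y))\le2\delta(y)$ and $a(Y_\varepsilon)$ is finite for each $\varepsilon>0$.

Declare the following pairs to be *edges*:

- all pairs in $X$;
- all pairs $\{u,a(u)\}$ with $u\in U$;
- all pairs $\{u,v\}\subset U$ with $d(u,v)\le\min\{\delta(u),\delta(v)\}$.

Let $\rho(y,y')$ be the infimum of the total $d$-lengths of finite edge paths from $y$ to $y'$. Then $\rho\ge d$, with equality on edges. In particular, $\rho=d$ on $X$ and on $Y\cap B(u,\delta(u)/3)$ for each $u\in U$.

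Suppose $\{y,y'\}$ is not an edge and $\delta(y)\le\delta(y')$. Then $\delta(y)\le d(y,y')$ and $\delta(y')\le2d(y,y')$. The path $y,a(y),a(y'),y'$ gives
$$\rho(y,y')\le d(y,y')+4\delta(y)+4\delta(y')\le13\,d(y,y').$$
So $d\le\rho\le13d$, and it suffices to find a 1-Lipschitz retraction $(Y,\rho)\to X$.

**Step 2: finitely many points almost determine the distances to $X$.** We claim that for $u\in U$, $0<\varepsilon\le\delta(u)$ and $x\in X$,
$$\min_{b\in a(Y_\varepsilon)}\big[\rho(u,b)+d(b,x)\big]\le\rho(u,x)+8\varepsilon.\tag{2}$$
Take an edge path of length $L$ from $u$ to $x$. Let $v'$ be its first vertex with $\delta(v')<\varepsilon$, let $v\in Y_\varepsilon$ be the preceding vertex, and put $b=a(v)$.

If $v'=b$, then $\rho(u,b)+d(b,x)\le L$. Otherwise $\{v,v'\}$ is an edge of the third kind. Then $\delta(v)<2\varepsilon$, so $\rho(v,b)=d(v,b)\le4\varepsilon$, and $\rho(u,b)+d(b,x)\le L+8\varepsilon$. This proves (2).

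**Step 3: extension.** We use successive approximation, as in [AP, L]. Let $F\subset U$ be finite, and let $f:(X\cup F,\rho)\to X$ be a 1-Lipschitz retraction. We extend $f$ to a further point $u\in U$.

The balls $B_y=B(f(y),\rho(u,y))$ in $X$, for $y\in X\cup F$, are compatible. Put $\varepsilon_j=2^{-j}\delta(u)$ and $F_j=F\cup a(Y_{\varepsilon_j})$, a finite set. By (2), any point $z_j\in\bigcap_{y\in F_j}B_y$ satisfies
$$d(z_j,f(y))\le\rho(u,y)+8\varepsilon_j\qquad\text{for all }y\in X\cup F.\tag{3}$$
Thus $B(z_j,8\varepsilon_j)$ is compatible with every $B_y$. By finite injectivity we can choose $z_0\in\bigcap_{y\in F_0}B_y$ and then, inductively,
$$z_{j+1}\in B(z_j,8\varepsilon_j)\cap\bigcap_{y\in F_{j+1}}B_y.$$
The sequence $(z_j)$ is Cauchy, and by (3) its limit lies in every $B_y$. Define $f(u)$ to be this limit.

Starting from the identity of $X$, repeat this along a dense sequence in $U$, and extend to $Y$ by continuity. ∎

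**Proposition 4.** *The $c_0$-sum $X$ of pointed Hadamard spaces $(H_i,o_i)$ is tame in their $\ell_\infty$-sum.*

*Proof.* Write $|y_i|=d(y_i,o_i)$, so that $\delta(y)=\limsup_i|y_i|$. The functions $(|y_i|-\delta(y))_+$ are 2-Lipschitz and tend to $0$ pointwise, hence uniformly on each $Y_\varepsilon$. A diagonal choice gives positive numbers $\varepsilon_i\to0$ such that
$$|y_i|\le\delta(y)+\varepsilon_i\qquad\text{for all }y\in Y_{\varepsilon_i}.$$
(For finitely many initial indices, take $\varepsilon_i>\sup_Y\delta$.)

Let $P_i$ be the nearest point projection of $H_i$ onto $B(o_i,3\varepsilon_i)$. It is 1-Lipschitz [BH, II.2.4]. Define
$$f_i(y)=\begin{cases}P_i(y_i)&\text{if }\delta(y)\ge\varepsilon_i,\\ y_i&\text{if }\delta(y)\le2\varepsilon_i.\end{cases}$$
The two formulas agree on the overlap, and each is 1-Lipschitz. If $\delta(y)>2\varepsilon_i$ and $\delta(y')<\varepsilon_i$, then
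$$d(f_i(y),y_i)\le\delta(y)-2\varepsilon_i\le d(y,y').$$
So $f_i$ is 2-Lipschitz and locally 1-Lipschitz on $Y$.

The map $f=(f_i)$ fixes $X$. On a neighbourhood of any $u\in U$, the first formula applies for all but finitely many $i$. Hence $f(u)\in X$, and $f$ is 1-Lipschitz near $u$. ∎

## 5. Proof of Theorem A

Both properties pass to 1-Lipschitz retracts, by pushing minimizers forward. So let $X$ be the $\ell_p$-sum itself.

Each $X_i$ is tame in an admissible space $E_i$. In case 1, take $E_i=X_i$. In case 2, embed $X_i$ isometrically in $E_i=\ell_\infty(X_i)$ and use Proposition 3. In case 3, use Proposition 4 and Lemma 1. The $\ell_p$-sum $E$ of the $E_i$ is admissible by Lemma 1.

Given $S$ in $X$, let $T$ be a minimizer in $E$, which exists by (T2). By Lemma 2, the closed set $Y=X\cup\operatorname{spt}T$ is compact modulo $X$. Its $i$-th coordinate projection $Y^i$ is compact modulo $X_i$, because $\{y\in Y:d(y_i,X_i)\ge\varepsilon\}$ is a closed subset of the compact set $Y_\varepsilon$.

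Let $f_i:Y^i\to X_i$ be the retractions given by tameness, and put
$$f(y)=(f_i(y_i))_i,\qquad f^N(y)=(f_1(y_1),\dots,f_N(y_N),y_{N+1},y_{N+2},\dots).$$
Since $f_i(o_i)=o_i$, these are 13-Lipschitz maps $Y\to E$ that fix $X$, and $f(Y)\subset X$. Also $f^N\to f$ pointwise. This is trivial for a finite family, and otherwise follows from $d(f_i(y_i),y_i)\le14\,d(y_i,o_i)$ and $p<\infty$.

Each $Y^i$ is a countable union of closed sets on which $f_i$ is 1-Lipschitz, namely $X_i$ and small balls covering $Y^i\setminus X_i$. Hence, for fixed $N$, the set $Y$ is a countable union of closed sets $A_k$ on which $f^N$ is 1-Lipschitz. Choose a Borel partition of $Y$ into sets $B_k\subset A_k$. For every current $R$ of finite mass on $Y$,
$$\mathbf M(f^N_\#R)\le\sum_k\mathbf M\big(f^N_\#(R\llcorner B_k)\big)\le\sum_k\|R\|(B_k)=\mathbf M(R).$$
By (T4) and lower semicontinuity, $\mathbf M(f_\#R)\le\mathbf M(R)$.

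Put $\hat T=f_\#T\in\mathbf I_{m+1}(X)$. Since $f_\#S=S$, we have $\partial\hat T-S=f_\#(\partial T-S)$. Therefore
$$\mathbf M(\hat T)\le\mathbf M(T),\qquad\mathbf M(\partial\hat T-S)\le\mathbf M(\partial T-S).$$
For either problem, $\hat T$ is thus a minimizer in $E$, and so also in $X$. ∎

## 6. A sphere that detects intersections of balls

**Proposition 5.** *Let $Z$ be a Banach space, $z_1,\dots,z_4\in Z$, $r_1,\dots,r_4>0$ and $n\ge2$. There are an embedded polyhedral $(n-1)$-sphere $S$ in $X=\ell_\infty^n\oplus_\infty Z$ and a number $\alpha>0$ with the following properties.*

*(a) Let $Z'\supset Z$ be a Banach space, and let $z\in Z'$ and $\kappa\in[1,2]$ satisfy $\|z-z_i\|\le\kappa r_i$ for all $i$. Then $S$ bounds an integral current of mass at most $\kappa\alpha$ in $\ell_\infty^n\oplus_\infty Z'$.*

*(b) Every $T\in\mathbf M_n(X)$ with $\partial T=S$ has $\mathbf M(T)\ge\alpha$. If equality holds for some such $T$, then the balls $B(z_i,r_i)$ have a common point in $Z$.*

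*Proof.* **Construction.** Put
$$r=\max_i r_i,\qquad\beta=\max_i\|z_i\|,\qquad R=n(\beta+6r),\qquad Q=[-2R,2R]^n.$$
Let $(u_1,u_2,u_3,u_4)=(e_1,-e_1,e_2,-e_2)$. For $x\in\mathbb R^n$, write $t_i=x\cdot u_i$ and $s_i=\|x-t_iu_i\|_1$. On $Q$ define the Lipschitz functions
$$\lambda_i=\min\Big\{1,\frac{(t_i-s_i)_+}{\max\{r_i,t_i/2\}}\Big\},\qquad\chi=\min\Big\{1,\,2-\frac{\|x\|_\infty}R\Big\}.$$
The sets $\{\lambda_i>0\}=\{t_i>s_i\}$ are pairwise disjoint, and $t_i=\|x\|_\infty$ on the $i$-th one. Differentiating separately on $\{t_i<2r_i\}$ and $\{t_i>2r_i\}$ gives
$$|\partial_j\lambda_i|\le\min\{1/r_i,\ 2/\|x\|_\infty\}\quad\text{a.e.}\tag{4}$$
Moreover, $\lambda_i=1$ on the convex polytope $C_i=\{x\in Q:t_i-2s_i\ge r_i\}$.

Let $\Omega=\{N\le1\}$, where
$$N(x)=\max\Big\{\frac{\|x\|_\infty}{2R},\ \max_i\frac{t_i-2s_i}{r_i}\Big\}.$$
The function $N$ is piecewise linear, positively homogeneous, and positive away from $0$. So $\partial\Omega=\{N=1\}$ is a polyhedral sphere. It is contained in $\partial Q\cup\bigcup_iC_i$. Up to null sets, $\Omega,C_1,\dots,C_4$ partition $Q$.

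For $z$ in any Banach space containing $Z$, set
$$h_z=z+\sum_i\lambda_i\,(z_i-z),\qquad g_z=\chi h_z,\qquad G_z(x)=(x,g_z(x)).$$
Then $g_z=0$ on $\partial Q$ and $g_z=\chi z_i$ on $C_i$. Hence $G_z|_{\partial\Omega}$ is a piecewise linear embedding into $X$ that does not depend on $z$. Define
$$S=(G_0)_\#\partial[\![\Omega]\!],\qquad\alpha=\mathcal L^n(\Omega).$$

**Proof of (a).** Every value of $h_z$ lies on one of the segments $[z,z_i]$, so $\|h_z\|\le\beta+2r$. By (4), almost everywhere $Dh_z$ has rank at most one and
$$\|\partial_jh_z\|\le\min\{\kappa,\ 4r/\|x\|_\infty\}.$$
Where $\|x\|_\infty<R$, we have $g_z=h_z$. Where $\|x\|_\infty>R$, we have $\|\partial_jg_z\|\le(\beta+6r)/R=1/n$, and so $\|Dg_z(x)v\|\le\|v\|_\infty$. Thus for almost every $x$,
$$\|DG_z(x)v\|=\max\{\|v\|_\infty,|\ell(v)|\}\qquad(v\in\mathbb R^n)$$
for a linear form $\ell=\ell_x$ with $|\ell(e_j)|\le\kappa$ for all $j$. In the outer region we take $\ell=0$.

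The dual unit ball of this norm is the convex hull of $\pm dx_1,\dots,\pm dx_n,\pm\ell$. The determinant of any $n$ of these forms is $0$, $\pm1$ or $\pm\ell(e_j)$. If $\pi_1,\dots,\pi_n$ are 1-Lipschitz functions, then almost everywhere each $D(\pi_k\circ G_z)$ lies in this dual ball. By multilinearity, $|\det D(\pi\circ G_z)|\le\kappa$ almost everywhere. So the integral current $(G_z)_\#[\![\Omega]\!]$, whose boundary is $S$, has mass at most $\kappa\alpha$.

**Proof of (b).** The lower bound is the usual calibration by a coordinate projection (see, e.g., [Zü]). Let $q:X\to\ell^n_\infty$ be the projection, and regard $x_1,\dots,x_n$ as 1-Lipschitz functions on $X$. For $V\in\mathbf M_n(X)$, the signed measure $\mu_V(B)=V(1_B,x_1,\dots,x_n)$ satisfies $|\mu_V|\le\|V\|$.

An $n$-cycle of finite mass in $\mathbb R^n$ vanishes, by [AK, Theorem 3.7]. Therefore $q_\#T=[\![\Omega]\!]$ and $q_\#\mu_T=\mathcal L^n\llcorner\Omega$. In particular, $\mathbf M(T)\ge\alpha$.

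Now suppose $\mathbf M(T)=\alpha$, so that $\mu_T=\|T\|$. Let $T_0=\sum_i(G_0)_\#[\![C_i]\!]$. Since $\|z_i\|\le R$, the map $G_0$ is isometric on each $C_i$, and so $\mu_{T_0}=\|T_0\|$. Put $T'=T+T_0$ and $\mu=\mu_{T'}$. Then
$$\|T'\|\le\mu,\qquad q_\#\mu=\mathcal L^n\llcorner Q,\qquad\operatorname{spt}\partial T'\subset\partial Q\times\{0\}.$$

The measure $\mu$ is concentrated on $Q\times Z_0$ for a separable closed subspace $Z_0\subset Z$. Disintegrate it as $\mu=\int_Q\delta_x\otimes\nu_x\,dx$, with probability measures $\nu_x$ on $Z_0$. Then $\nu_x$ is the Dirac mass at $z_i$ for almost every $x$ in $C_i'=C_i\cap[-R,R]^n$. The set $C_i'$ is convex, has non-empty interior, and contains $r_iu_i$.

Let $\psi:Z\to\mathbb R$ be bounded and 1-Lipschitz, and put $U_\psi(x)=\int\psi\,d\nu_x$. Let $\eta\in C_c^\infty(\operatorname{int}Q)$. Regard $\psi$ and $\eta$ as functions on $X$, and let $\hat x_j$ denote the list $x_1,\dots,x_n$ with $x_j$ omitted. By the product and chain rules,
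$$0=\partial T'(\eta\psi,\hat x_j)=T'(\psi,\eta,\hat x_j)+T'(\eta,\psi,\hat x_j)=\pm\int_QU_\psi\,\partial_j\eta\,dx+T'(\eta,\psi,\hat x_j).$$
The last term has absolute value at most $\int|\eta|\,d\mu=\int_Q|\eta|\,dx$. So every distributional partial derivative of $U_\psi$ is bounded by $1$. For $x,x'$ outside a null set depending on $\psi$, it follows that
$$|U_\psi(x)-U_\psi(x')|\le\|x-x'\|_1.\tag{5}$$

Apply (5) to $\psi=\min\{\|\cdot\|,k\}$ for $k\in\mathbb N$, with $x'\in C_1'$. This shows that $\nu_x$ has finite first moment for almost every $x$, and hence a barycentre $b(x)\in Z_0$. Next apply (5) to the truncations of a countable family of unit functionals that norms $Z_0$. By dominated convergence, outside one null set,
$$\|b(x)-b(x')\|\le\|x-x'\|_1.$$
So $b$ agrees almost everywhere with a 1-Lipschitz map $\bar b:(Q,\|\cdot\|_1)\to Z$. By continuity, $\bar b=z_i$ on $C_i'$. Therefore
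$$\|\bar b(0)-z_i\|=\|\bar b(0)-\bar b(r_iu_i)\|\le r_i\qquad(i=1,\dots,4).\qquad∎$$

## 7. Proofs of Theorems B and C

*Proof of Theorem B.* A reflexive space is a dual space in every equivalent norm. So 1 implies 2 and 3, by (T2).

For the converses we use three balls that almost meet but do not meet. Examples of this kind are due to Konyagin [K] and Veselý [V]; we give one directly.

Let $W$ be a Banach space with a functional $\varphi$ of norm one that does not attain its norm. Put
$$Z=\{(a,y)\in\ell_\infty^3\oplus_\infty W:\ a_1+a_2+a_3=\varphi(y)\}.$$
Let $z_i=(2e_i-\frac23(1,1,1),\,0)\in Z$ for $i=1,2,3$. Let $z_4=z_3$, and let all $r_i=1$.

A common point $(a,y)$ of the balls $B(z_i,1)$ would satisfy $a_i\ge\frac13$ for each $i$, and $\|y\|\le1$. Then $\varphi(y)\ge1$, which is impossible. On the other hand, for every $\kappa>1$ there is $y$ with $\varphi(y)=1$ and $\|y\|\le\kappa$. The point $z=(\frac13(1,1,1),y)\in Z$ then satisfies $\|z-z_i\|\le\kappa$ for all $i$.

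Let $n=m+1$. By Proposition 5, the sphere $S$ in $\ell_\infty^n\oplus_\infty Z$ has integral fillings of mass arbitrarily close to $\alpha$, while every filling has mass greater than $\alpha$. So $(P_m)$ fails, and there is no minimizer among normal currents either.

Dilations preserve this failure, so we may assume $D_m\mathbf M(S)^{1/m}<1$. Suppose $T$ is a minimizer in $(F_m)$ for $S$. The integral cycle $P=\partial T-S$ has $\mathbf M(P)\le\mathbf M(S)$, by comparison with the zero current. If $P\ne0$, then (T1) gives an integral current $V$ with $\partial V=P$ and $\mathbf M(V)<\mathbf M(P)$, and $T-V$ is a strictly better competitor. Hence $\partial T=S$, and $T$ is a least-mass filling of $S$. This is a contradiction, so $(F_m)$ fails too.

Now let $X$ be non-reflexive, and let $W\subset X$ be a closed subspace of codimension $n+2$. Then $W$ is non-reflexive, so a functional $\varphi$ as above exists by James's theorem [J]. The space $\ell_\infty^n\oplus_\infty Z$ is isomorphic to $\mathbb R^{n+2}\oplus W$, and hence to $X$. This gives the required equivalent norm.

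Finally, take $W=c_0$ and $\varphi(y)=\sum_k2^{-k}y_k$. Then $H$ is isometric to $c_0\oplus_\infty Z$, which contains $\ell_\infty^n\oplus_\infty Z$ as a 1-complemented subspace for every $n$. A minimizer in $H$ would project to a minimizer in that subspace, and none exists. ∎

*Proof of Theorem C.* Let $X$ be complete and finitely injective, and let $S$ be an integral cycle in $X$. Section 5, with a single summand, gives a filling $\hat T$ of $S$ in $X$ that minimizes mass in $E=\ell_\infty(X)$. For any complete space $X'\supset X$, the embedding $X\to E$ extends to a 1-Lipschitz map $X'\to E$. Pushing forward by this map shows that every integral filling of $S$ in $X'$ has mass at least $\mathbf M(\hat T)$. So $\hat T$ is an absolute minimizer.

If $Z$ is an $L^1$-predual, then $\ell_\infty^2\oplus_\infty Z$ is finitely injective by (T5), and the first part applies.

Conversely, suppose every polygonal Jordan curve in $\ell_\infty^2\oplus_\infty Z$ bounds an absolute minimizer. Take four compatible balls in $Z$. We may assume that their radii are positive, since otherwise a centre is a common point. Embed $Z$ linearly and isometrically in some $Z'=\ell_\infty(\Gamma)$. The corresponding balls in $Z'$ have a common point.

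By Proposition 5(a), with $n=2$ and $\kappa=1$, the associated polygonal Jordan curve $S$ has an integral filling of mass at most $\alpha$ in $\ell_\infty^2\oplus_\infty Z'$. Its absolute minimizer in $\ell_\infty^2\oplus_\infty Z$ therefore has mass at most $\alpha$. By Proposition 5(b), the four balls meet in $Z$. By (T5), $Z$ is an $L^1$-predual. ∎
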